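\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\I}[1]{\mathbf{1}_{[#1]}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\convdist}{\stackrel{\mathrm{d}}{\longrightarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Hipster random walks with general steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local limit theorem for the hipster random walk, and for cooperative motion on $\Z^d$, whenever the ordinary random walk with the same steps has a scaling limit without centring. For scalar, regularly varying normalizations this condition is also necessary. In particular, the Beta$(2,1)$ and Beta$(2,2)$ limits of Addario-Berry, Cairns, Devroye, Kerriou and Mitchell hold for steps with finite non-zero mean and for centred steps with finite variance, respectively, and each strictly stable law gives rise to a limit of its own. The proof rests on a discrete B\'enilan--Crandall inequality which is valid for general step laws.
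\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:intro}

Take the complete binary tree of height $n$ and place \textsc{iid} integer inputs at its leaves. Give every other node $v$ a fair coin and a \emph{step} $D_v$, distributed as a fixed integer random variable $D$. Inputs, coins and steps are all independent. Values are passed from the leaves towards the root by the following rule, due to Addario-Berry, Cairns, Devroye, Kerriou and Mitchell \cite{HRW}.

\smallskip
\noindent{\bf Hipster random walk.} If the children of $v$ hold different values, then $v$ copies the child selected by its coin. If both hold the value $x$, then $v$ receives $x+D_v$. We write $X_n$ for the value at the root.

\smallskip
The function $p_n(x)=\p{X_n=x}$ satisfies $p_{n+1}(x)=p_n(x)-p_n(x)^2+\E\, p_n(x-D)^2$. This is the case $d=m=1$ of the next model, which comes from \cite{ACM,SCM,ABCL}.

\smallskip
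\noindent{\bf Cooperative motion.} Fix $d\ge1$, a real number $m>0$, a $\Z^d$-valued step $D$ and a probability mass function $p_0$ on $\Z^d$. Let $X_n$ have mass function $p_n$, where
\begin{equation}\label{eq:rec}
p_{n+1}-p_n=L(p_n^{m+1}),\qquad Lg(x):=\E\, g(x-D)-g(x).
\end{equation}
For integer $m$, this describes a walker who moves only when $m$ independent copies of it share its position.

\smallskip
\emph{Throughout the paper $p_0$ is arbitrary, $D$ is not almost surely constant, and the support of $D$ generates the group $\Z^d$.} We comment on the last two assumptions below.

It is shown in \cite{HRW} that the hipster random walk has a Beta$(2,1)$ limit when $D$ is Bernoulli, and a Beta$(2,2)$ limit when $D$ is uniform on $\{-1,1\}$. That paper predicts the same two limits for general bounded steps, and asks what happens for heavy-tailed ones. Our first theorem confirms the prediction, with moment conditions in place of boundedness. Write $W_{a,b}$ for a Beta$(a,b)$ random variable.

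\begin{thm}\label{thm:hipster}
Let $X_n$ be the output of the hipster random walk with step $D$.
\begin{enumerate}
\item[(a)] If $\E|D|<\infty$ and $\mu=\E D>0$, then with $a_n=(4\mu n)^{1/2}$,
\[
X_n/a_n\convdist W_{2,1}.
\]
Moreover, the total variation distance between $X_n$ and $\fl{a_nW_{2,1}}$ tends to zero.
\item[(b)] If $\E D=0$ and $\sigma^2=\E D^2<\infty$, then with $a_n=(36\sigma^2n)^{1/3}$,
\[
\frac{X_n}{a_n}+\frac12\convdist W_{2,2}
\qquad\text{and}\qquad
\sup_{x\in\Z}\Big|a_n\p{X_n=x}-6\Big(\frac14-\frac{x^2}{a_n^2}\Big)_+\Big|\to0 .
\]
\item[(c)] If $n^{-1/3}X_n$ converges in distribution to a limit which is not almost surely zero, then $\E D^2<\infty$ and $\E D=0$.
\end{enumerate}
\end{thm}

The case $\mu<0$ follows by reflection. Theorem~\ref{thm:hipster} is an instance of a general correspondence between $X_n$ and the ordinary random walk $S_k$, the sum of $k$ independent copies of $D$. Consider the following hypothesis.
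\begin{itemize}
\item[(H)] There are invertible $d\times d$ matrices $B_k$ such that $B_k^{-1}S_k\convdist Y$, where the law of $Y$ is not carried by a proper linear subspace of $\R^d$.
\end{itemize}
When $d=1$, $Y$ may be a non-zero constant. Under (H) the variable $Y$ is infinitely divisible, and we write $\E e^{i\xi\cdot Y}=e^{-\psi(\xi)}$. Let $\Psi$ be the Fourier multiplier with symbol $\psi$. In Section~\ref{sec:source} we define \emph{source solutions} of
\begin{equation}\label{eq:pde}
\partial_tu+\Psi(u^{m+1})=0,\qquad u(0)=\delta_0 .
\end{equation}
Integer parts of vectors are taken coordinatewise.

\begin{thm}\label{thm:main}
Fix $d\ge1$ and $m>0$, and assume \emph{(H)}. Then \eqref{eq:pde} has exactly one source solution $u$; put $U=u(1)$. There are positive integers $k_n$ with
\[
k_n\,|\det B_{k_n}|^m\sim n ,
\]
and for any such sequence, with $A_n=B_{k_n}$, the densities
\[
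U_n(y)=|\det A_n|\cdot\p{X_n=\fl{A_ny}}
\]
are uniformly bounded and converge to $U$ in $L^1(\R^d)$. In particular, $A_n^{-1}X_n$ converges in distribution to the law with density $U$. If $U$ is uniformly continuous, then $U_n\to U$ uniformly on $\R^d$.
\end{thm}

If the $B_k$ are positive scalars, then $Y$ is strictly $\alpha$-stable for some $\alpha\in(0,2]$, and $A_n$ is regularly varying with index $1/(\alpha+md)$. In this setting the theorem has a converse.

\begin{thm}\label{thm:converse}
Fix $d\ge1$ and $m>0$. Suppose that $X_n/a_n\convdist X$, where $(a_n)$ is a positive regularly varying sequence and the law of $X$ is not carried by a proper linear subspace. Then \emph{(H)} holds with positive scalars $B_k$.
\end{thm}

Here are three examples covered by Theorem~\ref{thm:main}.
\begin{itemize}
\item Let $d=m=1$ and $0<\alpha<2$. Suppose that $x^\alpha\p{\pm D>x}\to c_\pm$ with $c_++c_->0$, that $D$ is centred if $\alpha>1$, and that $D$ is symmetric if $\alpha=1$. Then $n^{-1/(1+\alpha)}X_n$ converges to a law with a bounded density and infinite variance. Different stable laws give different limits, and for $\alpha>1$ the local convergence is uniform; see the discussion after \eqref{eq:selfsim}.
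\item If $D$ is centred with finite covariance matrix, then for all $d$ and $m$ the densities $U_n$ converge uniformly to a Barenblatt profile, on the scale $n^{1/(2+md)}$.
\item Let $d\ge2$ and $m=1$, and let $D$ have finite variance and non-zero mean. Take $B_k$ to dilate by $k$ along the mean and by $\sqrt k$ orthogonally to it. Then $X_n$ spreads on the scale $n^{2/(d+3)}$ along the mean and $n^{1/(d+3)}$ across it.
\end{itemize}

Neither standing assumption on $D$ can simply be dropped. If $D\equiv1$ and $p_0=\delta_0$, then $X_n=n$. If the support of a non-constant $D$ generates $g\Z$, then each residue class $r+g\Z$ keeps its initial mass $w_r$. When $w_r>0$, the functions $j\mapsto p_n(r+gj)/w_r$ solve \eqref{eq:rec} with a step equal to $D/g$ with probability $w_r^m$ and to $0$ otherwise. Our results therefore apply class by class, and the limit is a mixture: in Theorem~\ref{thm:hipster}(a) and (b), the scale for class $r$ is obtained by replacing $n$ with $gw_rn$. This lattice effect was found, for multiples of Bernoulli steps, in \cite{ACM}.

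\subsection*{Related work}
Addario-Berry, Beckman and Lin proved distributional limit theorems for cooperative motion on $\Z$ with asymmetric steps in $\{-1,0,1\}$ and integer $m$ \cite{ACM}, and with symmetric nearest-neighbour steps and any $m>0$ \cite{SCM}. Like the coupling argument of \cite{HRW}, their proofs use the preservation of stochastic order. They show in \cite{ACM} that there is a genuine obstacle to this method for steps of size greater than one.

Morfe \cite{Morfe} and Chen, Duquesne and Shi \cite{CDS} independently treated a large class of order-preserving recursions on $\R$. The class contains the resistance of the random hierarchical lattice of Hambly and Jordan \cite{HJ}, for which they prove the limit law conjectured in \cite{HRW}. Morfe's results also cover the min-plus tree studied by Auffinger and Cable \cite{AC}. Both hipster random walks of \cite{HRW} lie in this class, but a hipster random walk with general steps does not. Our theorems, in turn, say nothing about the hierarchical lattice.

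The closest work is that of Addario-Berry, Barill, Cairns and Lin \cite{ABCL}. For $d\ge2$, $m\ge1$, simple random walk steps and a deterministic starting point, they prove the sharp bound on $\max_xp_n(x)$ and $L^1_{\mathrm{loc}}$ convergence to the Barenblatt profile. Their comparison arguments use the symmetries of the lattice. Theorem~\ref{thm:main} contains the main limit theorems of \cite{HRW,ACM,SCM,ABCL}. To our knowledge, no limit theorem was previously known for general bounded steps or for unbounded steps, and no converse was known.

Several ideas below come from the theory of nonlinear diffusion. The inequality $\partial_tu\ge-u/(mt)$ is due to Aronson and B\'enilan \cite{AB} for the porous medium equation, and to B\'enilan and Crandall \cite{BC} for general homogeneous evolutions. Combining it with a Green function or resolvent to bound $u$ is an idea of Bonforte and V\'azquez \cite{BV}, developed by Bonforte and Endal \cite{BE}. Proving long-time convergence by rescaling, compactness and uniqueness is classical \cite{Vaz07}. One-sided estimates for particular schemes appear, for instance, in \cite{IPZ}, where they yield the long-time behaviour of three-point schemes for Burgers' equation, and in \cite{DM}. Uniqueness with measure data is due to Pierre \cite{Pierre} for the porous medium equation, to Liu and Pierre \cite{LP} for conservation laws, and to V\'azquez \cite{Vaz14} and Grillo, Muratori and Punzo \cite{GMP} for the fractional Laplacian. Our uniqueness proof borrows Pierre's device of comparing the potentials of two solutions after shifting one of them in time.

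\subsection*{Our approach}
Instead of comparing two processes in the stochastic order, we compare one process with itself at consecutive times. We show that, whatever the step law,
\begin{equation}\label{eq:key}
p_{n+1}(x)\ge\Big(1-\frac{1+o(1)}{mn}\Big)p_n(x)\qquad\text{uniformly in }x .
\end{equation}
By \eqref{eq:rec}, this says that $p_n^{m+1}$ is almost subharmonic for $L$. It is therefore controlled by its averages along the ordinary random walk, and these can be estimated by Fourier analysis. This gives the sharp bound on $\max_x p_n(x)$ and the equicontinuity of time integrals of $p_n^{m+1}$.

As in \cite{HRW}, one must then pass from time integrals to fixed times, and \eqref{eq:key} does this as well. Finally, \eqref{eq:key} survives in the limit, where it replaces an entropy condition. It leads to a single uniqueness proof for Burgers' equation, the porous medium equation and their nonlocal relatives.

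Section~\ref{sec:source} treats the limiting equation. Section~\ref{sec:integrated} contains \eqref{eq:key} and the time-integrated estimates. The three theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} lists some open questions. Three auxiliary results are proved in Appendix~\ref{app}.

We write $\hat g(\xi)$ for the integral, or on $\Z^d$ the sum, of $e^{i\xi\cdot x}g(x)$, and we set
\[
\chi(\theta)=1-\E e^{i\theta\cdot D},\qquad f_n=p_n^{m+1},\qquad M_n=\max_xp_n(x).
\]
Thus $\widehat{Lg}=-\chi\hat g$ and $\operatorname{Re}\chi\ge0$. Since the support of $D$ generates $\Z^d$, the only zero of $\chi$ in $[-\pi,\pi]^d$ is the origin. The positive constants $c,C$ may change from line to line and may depend on the process, but never on $n$. We use the standard properties of regular variation in \cite[Chapter~1]{BGT} freely.

\section{\bf Source solutions of the limiting equation}\label{sec:source}

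In this section we assume (H). The first lemma collects what we need about the ordinary random walk; its proof is in Appendix~\ref{app}.

\begin{lem}\label{lem:walk}
The following statements hold.
\begin{enumerate}
\item[(a)] $Y$ is infinitely divisible, and $k\chi(B_k^{-T}\xi)\to\psi(\xi)$ locally uniformly.
\item[(b)] $\|B_k^{-1}\|\to0$, and $\|B_k^{-1}B_j\|$ is bounded over $1/2\le j/k\le2$.
\item[(c)] There are $c,\kappa>0$ such that, for all $k\ge1$, $\theta\in[-\pi,\pi]^d$ and $\xi\in\R^d$,
\[
1+k|\chi(\theta)|\ge c|B_k^T\theta|^\kappa\qquad\text{and}\qquad1+|\psi(\xi)|\ge c|\xi|^\kappa .
\]
\item[(d)] $|\det B_k|$ is regularly varying with some index $\gamma>0$. For each $\tau>0$ there is a matrix $G_\tau$ with $|\det G_\tau|=\tau^\gamma$ and $\psi(G_\tau\xi)=\tau\psi(\xi)$. The matrices $G_\tau^{\pm1}$ are bounded over $\tau\in[1/2,2]$. If the $B_k$ are positive scalars, then $G_\tau=\tau^{1/\alpha}I$ with $\alpha=d/\gamma$.
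\end{enumerate}
\end{lem}

A \emph{source solution} of \eqref{eq:pde} is a family $(u(t),t>0)$ of bounded probability densities on $\R^d$ with the following properties.
\begin{enumerate}
\item[(S1)] For $0<s<t$, we have $s^{1/m}u(s)\le t^{1/m}u(t)$ almost everywhere.
\item[(S2)] $\int_0^1\|u(t)^{m+1}\|_1\dd t<\infty$.
\item[(S3)] For all $t>0$ and $\xi\in\R^d$, we have $\hat u(t,\xi)=1-\psi(\xi)\int_0^t\widehat{u^{m+1}}(r,\xi)\dd r$.
\end{enumerate}
By (S1), $u$ is uniformly bounded for $t$ in compact subsets of $(0,\infty)$, and
\begin{equation}\label{eq:lip}
\|u(t)-u(s)\|_1\le2\big(1-(s/t)^{1/m}\big),\qquad0<s<t .
\end{equation}
So $u(t)$ and $u(t)^{m+1}$ are continuous in $t$ with values in $L^1$.

\begin{thm}\label{thm:unique}
There is at most one source solution.
\end{thm}

\begin{proof}
Let $u$ and $\tilde u$ be source solutions. Fix $s,\lambda>0$ and define
\[
v(t)=\tilde u(t+s),\qquad z(t)=u(t)-v(t),\qquad
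w(t)=\int_0^tu(r)^{m+1}\dd r-\int_0^{t+s}\tilde u(r)^{m+1}\dd r .
\]
Then $v$ also satisfies (S1). The functions $w(t)$ and $z(t)$ are integrable, and $\hat z=-\psi\hat w$ by (S3).

Let $(Y_t)$ be the L\'evy process with exponent $\psi$. Let $\cR_\eps$ be convolution with the law of this process at an independent exponential time of mean $\eps$. The symbol of $\cR_\eps$ is $(1+\eps\psi)^{-1}$, so
\begin{equation}\label{eq:resolvent}
\cR_\eps w-w=\eps\cR_\eps z .
\end{equation}

\emph{Step 1: $w(t)\le\lambda$ almost everywhere, for all small $t$.}
Fix an integer $\ell>d/\kappa$. By Lemma~\ref{lem:walk}(c), $(1+\eps\psi)^{-\ell}$ is integrable, so $\cR_\eps^\ell$ is convolution with a bounded density. For $t\le1$ we have $-z(t)\le v(t)\le C_s$. Iterating \eqref{eq:resolvent} gives
\[
w(t)=\cR_\eps^\ell w(t)-\eps\sum_{i=1}^\ell\cR_\eps^iz(t)\le C_\eps\int_0^t\|u(r)^{m+1}\|_1\dd r+\ell\eps C_s .
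\]
Choose $\eps$ small, and then use (S2).

\emph{Step 2: for every $t>0$,}
\begin{equation}\label{eq:kato}
\int\I{w(t)>\lambda}\,z(t)\dd x\le0 .
\end{equation}
Put $W=(w-\lambda)_+$. Pointwise, $\I{w>\lambda}(\cR_\eps w-w)\le\cR_\eps W-W$, and the right side has integral zero. By \eqref{eq:resolvent}, $\int\I{w>\lambda}\cR_\eps z\dd x\le0$. Since $\cR_\eps z\to z$ in $L^1$ as $\eps\to0$, we obtain \eqref{eq:kato}.

\emph{Step 3: $w(T)\le\lambda$ almost everywhere, for every $T>0$.}
By taking right limits along rational times and using \eqref{eq:lip}, choose jointly measurable versions such that $t^{1/m}u(t,x)$ and $t^{1/m}v(t,x)$ are non-decreasing in $t$ for every $x$. Let
\[
a=(m+1)\int_0^1\big(\zeta u+(1-\zeta)v\big)^m\dd\zeta .
\]
Then $u^{m+1}-v^{m+1}=az$, and $a>0$ wherever $z\ne0$. Moreover, $ta(t,x)$ is non-decreasing in $t$.

By Step 1, choose $t_0\in(0,T)$ with $W(t_0)=0$ almost everywhere. For almost every $x$, the function $W(\cdot,x)$ is non-negative and absolutely continuous, with $\partial_tW=\I{w>\lambda}az$. For $\eta\in(0,1)$, the weight $1/(\eta+ta)$ is non-increasing in $t$. Integration by parts therefore gives
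\[
\frac{W(T,x)}{1+Ta(T,x)}\le\frac{W(T,x)}{\eta+Ta(T,x)}\le\int_{t_0}^T\I{w>\lambda}\,\frac{az}{\eta+ta}\dd t .
\]
The last integrand is bounded in modulus by $|z|/t$, and it tends to $\I{w>\lambda}z/t$ as $\eta\to0$. Integrating in $x$, and using dominated convergence and \eqref{eq:kato}, we find that $W(T)=0$ almost everywhere.

Letting $\lambda\to0$ and then $s\to0$ gives $\int_0^Tu^{m+1}\dd r\le\int_0^T\tilde u^{m+1}\dd r$ almost everywhere. By symmetry equality holds, and (S3) gives $u(T)=\tilde u(T)$.
\end{proof}

Existence will follow from the proof of Theorem~\ref{thm:main}. If $u$ is a source solution, then Lemma~\ref{lem:walk}(d) and a change of variables show that $(t,x)\mapsto\tau^\gamma u(\tau^{1+m\gamma}t,G_\tau^Tx)$ is one too. By uniqueness, with $U=u(1)$,
\begin{equation}\label{eq:selfsim}
u(\tau^{1+m\gamma},x)=\tau^{-\gamma}U(G_\tau^{-T}x).
\end{equation}

In the scalar case this reads $u(t,x)=t^{-d\beta}U(t^{-\beta}x)$, with $\beta=1/(\alpha+md)$. Then (S3) gives
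\[
1-\hat U(\xi)\sim\frac{\|U^{m+1}\|_1}{\alpha\beta}\,\psi(\xi)\qquad\text{as }\xi\to0 .
\]
As $\psi$ is homogeneous of degree $\alpha$, the profile $U$ determines $\psi$. It has infinite variance if $\alpha<2$ and $Y$ is not constant. Also, differentiating (S3) at $t=1$ and using \eqref{eq:lip} gives $|\psi\,\widehat{U^{m+1}}|\le2/m$. So if $d=1<\alpha$, then $\widehat{U^{m+1}}$ is integrable and $U$ is uniformly continuous.

In two cases the source solution is given by a classical formula. The verification is in Appendix~\ref{app}.

\begin{prop}\label{prop:explicit}
\emph{(a)} If $d=1$ and $Y\equiv1$, the source solution is
\[
u(t,x)=\Big(\frac{x}{(m+1)t}\Big)^{1/m}\I{0\le x\le(m+1)(t/m^m)^{1/(m+1)}} .
\]
\emph{(b)} If $Y$ is a standard Gaussian vector, the source solution is
\[
u(t,x)=t^{-1/m}\Big(\Gamma t^{2\beta}-\frac{m\beta}{m+1}|x|^2\Big)_+^{1/m},\qquad\beta=\frac1{2+md},
\]
where the constant $\Gamma$ is chosen so that $u(1)$ has integral one.
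\end{prop}

\section{\bf Time monotonicity and integrated estimates}\label{sec:integrated}

Hypothesis (H) is not assumed in this section. We begin with a qualitative fact, proved in Appendix~\ref{app}.

\begin{lem}\label{lem:decay}
$M_n\to0$ as $n\to\infty$.
\end{lem}

The next proposition is the precise form of \eqref{eq:key}.

\begin{prop}\label{prop:bc}
There are numbers $c_n\in(0,1]$ with $nc_n\to1/m$ such that, for all $n\ge0$,
\[
p_{n+1}\ge(1-c_n)p_n,\qquad\text{or equivalently}\qquad-Lf_n\le c_np_n .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:decay}, choose $n_0$ such that $M_n^m\le1/2$ and $(m+1)M_n^m\le2^{-m}$ for all $n\ge n_0$. Set $c_n=1$ for $n<n_0$, set $c_{n_0}=1/2$, and put
\[
c_{n+1}=c_n(1-c_n)^m\qquad\text{for }n\ge n_0 .
\]
Then $c_n$ decreases to zero and $c_{n+1}^{-1}-c_n^{-1}\to m$, so $nc_n\to1/m$.

The inequality is trivial for $n<n_0$. It holds for $n=n_0$ because $p_{n+1}\ge(1-p_n^m)p_n$. Suppose it holds for some $n\ge n_0$, and write $\lambda=1-c_n\ge1/2$. Fix $x$, and let $a=p_n(x)$ and $b=p_{n+1}(x)$. Since $f_{n+1}\ge\lambda^{m+1}f_n$ everywhere,
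\[
\E f_{n+1}(x-D)\ge\lambda^{m+1}\E f_n(x-D)=\lambda^{m+1}(b-a+a^{m+1}).
\]
Since $b\ge\lambda a$, we also have
\[
b^{m+1}-(\lambda a)^{m+1}\le(m+1)b^m(b-\lambda a)\le\lambda^m(b-\lambda a).
\]
Therefore
\[
p_{n+2}(x)-b=\E f_{n+1}(x-D)-b^{m+1}\ge\lambda^{m+1}(b-a)-\lambda^m(b-\lambda a)=-c_{n+1}b .\qedhere
\]
\end{proof}

We now turn information about $Lg$ into information about $g$. Let $N>0$ and let $B$ be an invertible matrix. Call the pair $(N,B)$ \emph{good}, with constants $c,\kappa>0$, if
\[
1+N|\chi(\theta)|\ge c|B^T\theta|^\kappa\qquad\text{for all }\theta\in[-\pi,\pi]^d .
\]

\begin{lem}\label{lem:smooth}
Let $(N,B)$ be good, let $g\in\ell^1(\Z^d)$ be real-valued and let $b\ge0$. There is a constant $C$, depending only on $c$, $\kappa$ and $d$, for which the following hold.
\begin{enumerate}
\item[(a)] If $-Lg\le b$, then $g\le C\big(Nb+\|g\|_1/|\det B|\big)$.
\item[(b)] If $|Lg|\le b$, then $|g(x+z)-g(x)|\le C\big(Nb+|B^{-1}z|\,\|g\|_1/|\det B|\big)$ for all $x,z\in\Z^d$.
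\end{enumerate}
\end{lem}

\begin{proof}
The operator $R=(I-NL)^{-1}$ is convolution with the law of $S_J$, where $J\ge0$ is an independent geometric variable with mean $N$. Fix an integer $\ell>(d+1)/\kappa$. Then
\[
g=R^\ell g-N\sum_{i=1}^\ell R^iLg .
\]
Hence $g-R^\ell g\le\ell Nb$ in case (a), and $|g-R^\ell g|\le\ell Nb$ in case (b). By Fourier inversion,
\[
R^\ell g(x)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{e^{-i\theta\cdot x}\,\hat g(\theta)}{(1+N\chi(\theta))^\ell}\dd\theta .
\]
Here $|\hat g|\le\|g\|_1$ and $|1+N\chi(\theta)|\ge\max(1,N|\chi(\theta)|)\ge c'(1+|B^T\theta|)^\kappa$. The substitution $\xi=B^T\theta$ gives (a). For (b), use in addition $|e^{-i\theta\cdot z}-1|\le|B^{-1}z|\,|B^T\theta|$.
\end{proof}

Apply part (a) to $g=f_n$. Proposition~\ref{prop:bc} allows $b=c_nM_n$, and $\|f_n\|_1\le M_n^m$. We get $M_n^{m+1}\le C(NM_n/n+M_n^m/|\det B|)$. Thus, for every good pair and every $n\ge1$,
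\begin{equation}\label{eq:sup}
M_n\le C\max\big(|\det B|^{-1},\,(N/n)^{1/m}\big),
\end{equation}
where $C$ depends on the pair only through $c$ and $\kappa$.

Given invertible matrices $(A_n,n\ge1)$, write $V_n=|\det A_n|$ and $N_n=n/V_n^m$. We call $(A_n)$ \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $N_n$ is regularly varying with some index $\rho>0$;
\item[(A2)] $\|A_n^{-1}\|\to0$, and $\|A_j^{-1}A_n\|$ is bounded over $1/2\le j/n\le2$;
\item[(A3)] the pairs $(N_n,A_n)$ are good, with constants independent of $n$.
\end{enumerate}
For such a sequence, define the probability densities
\[
u_n(t,y)=V_n\,p_{\fl{nt}}(\fl{A_ny}),\qquad t\ge0,\ y\in\R^d .
\]
With $\theta=A_n^{-T}\xi$, the transforms of $u_n(t)$ and $u_n(t)^{m+1}$ at $\xi$ are $\hat p_{\fl{nt}}(\theta)$ and $V_n^m\hat f_{\fl{nt}}(\theta)$, each multiplied by $\int_{[0,1)^d}e^{i\theta\cdot x}\dd x$. Summing \eqref{eq:rec} therefore gives, for $0\le s<t$,
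\begin{equation}\label{eq:fourier}
\hat u_n(t,\xi)-\hat u_n(s,\xi)=-N_n\chi(A_n^{-T}\xi)\int_{\fl{ns}/n}^{\fl{nt}/n}\widehat{u_n^{m+1}}(r,\xi)\dd r .
\end{equation}
For $0<s<t$, let $\lambda_n(s,t)=\prod_{j=\fl{ns}}^{\fl{nt}-1}(1-c_j)$, which tends to $(s/t)^{1/m}$. By Proposition~\ref{prop:bc}, whenever $s\le r\le r'\le t$,
\begin{equation}\label{eq:mono}
u_n(r')\ge\lambda_n(s,t)\,u_n(r),\qquad\text{and hence}\qquad\|u_n(r')-u_n(r)\|_1\le2(1-\lambda_n(s,t)).
\end{equation}

\begin{prop}\label{prop:integrated}
Let $(A_n)$ be admissible and let $0<s<t$.
\begin{enumerate}
\item[(a)] $M_n\le C/V_n$. The functions $u_n$ are uniformly bounded on $[s,t]\times\R^d$, and
\[
\limsup_{n\to\infty}\int_0^t\|u_n(r)^{m+1}\|_1\dd r\le Ct^\rho ,
\]
with $C$ independent of $t$.
\item[(b)] The functions $H_n^{s,t}=\int_s^tu_n(r)^{m+1}\dd r$ are asymptotically equicontinuous:
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \sup_{|y-y'|\le\delta}|H_n^{s,t}(y)-H_n^{s,t}(y')|=0 .
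\]
\item[(c)] If $(A_n^{-1}X_n)$ is tight, then $(u_n(t),n\ge1)$ is relatively compact in $L^1(\R^d)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The bound on $M_n$ is \eqref{eq:sup} for the pair $(N_n,A_n)$. The bound on $u_n$ follows because $V_n$ is regularly varying. The integral is at most
\[
\frac1{N_n}\sum_{0\le j\le nt}M_j^m\le\frac{C}{N_n}\Big(1+\sum_{1\le j\le nt}\frac{N_j}j\Big),
\]
and by Karamata's theorem the right side tends to $Ct^\rho/\rho$.

(b) Let $g=\int_s^tf_{\fl{nr}}\dd r$, so that $H_n^{s,t}(y)=V_n^{m+1}g(\fl{A_ny})$. Extend $p_j$ to real indices by linear interpolation. Then \eqref{eq:rec} gives $Lg=(p_{nt}-p_{ns})/n$. By (a), $|Lg|\le C/(nV_n)$ and $\|g\|_1\le CV_n^{-m}$.

Fix $\eps\in(0,1)$, and apply Lemma~\ref{lem:smooth}(b) with the pair $(N_j,A_j)$, where $j=\lceil\eps n\rceil$. Using (A1) and (A2), we get
\[
V_n^{m+1}|g(x+z)-g(x)|\le C\frac{N_j}{N_n}+C\frac{V_n}{V_j}|A_j^{-1}z|\le C\frac{N_j}{N_n}+C_\eps|A_n^{-1}z| .
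\]
For $z=\fl{A_ny'}-\fl{A_ny}$ we have $|A_n^{-1}z|\le|y-y'|+\sqrt d\,\|A_n^{-1}\|$. So the upper limit in (b) is at most $C\eps^\rho+C_\eps\delta$. Let $\delta\to0$ and then $\eps\to0$.

(c) Fix $\delta\in(0,1)$. By (a), (b) and the Arzel\`a--Ascoli argument, the sequence $(H_n^{t,t+\delta})$ is relatively compact in $L^1$ of every ball. By (a) and \eqref{eq:mono},
\[
\limsup_{n\to\infty}\big\|u_n(t)^{m+1}-\delta^{-1}H_n^{t,t+\delta}\big\|_1\le C_t\,\delta .
\]
Hence $(u_n(t)^{m+1})$ is totally bounded in $L^1$ of every ball. So every subsequence has a further subsequence along which $u_n(t)$ converges almost everywhere. The densities $u_n(t)$ are uniformly bounded, and they are tight by (A2) and the hypothesis. The convergence thus holds in $L^1(\R^d)$.
\end{proof}

\section{\bf Proofs of Theorems~\ref{thm:hipster}, \ref{thm:main} and~\ref{thm:converse}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
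By Lemma~\ref{lem:walk}(d), $k|\det B_k|^m$ is regularly varying with index $1+m\gamma$. So a sequence $(k_n)$ as in the statement exists, and every such sequence is regularly varying with index $\rho=1/(1+m\gamma)$ \cite[Theorem~1.5.12]{BGT}. For $A_n=B_{k_n}$ we have $N_n\sim k_n$. By Lemma~\ref{lem:walk}, $(A_n)$ is admissible and
\[
N_n\chi(A_n^{-T}\xi)\to\psi(\xi).
\]
Proposition~\ref{prop:integrated}(a) shows that the densities $U_n=u_n(1)$ are uniformly bounded.

Since $\|A_n^{-1}\|\to0$, we have $\hat u_n(0,\xi)\to1$. Then \eqref{eq:fourier} and Proposition~\ref{prop:integrated}(a) give
\[
\limsup_{n\to\infty}|\hat U_n(\xi)-1|\le C|\psi(\xi)| .
\]
The right side tends to zero with $\xi$. By the usual truncation inequality for characteristic functions, the densities $U_n$ are tight, and so is $(A_n^{-1}X_n)$.

Take any subsequence. By Proposition~\ref{prop:integrated}(c) and a diagonal argument, there is a further subsequence along which $u_n(t)$ converges in $L^1$ for every rational $t>0$. By \eqref{eq:mono}, it then converges for every $t>0$. Call the limit $u(t)$. This is a bounded probability density, and $u_n(t)^{m+1}\to u(t)^{m+1}$ in $L^1$.

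Property (S1) follows from \eqref{eq:mono}, and (S2) from Proposition~\ref{prop:integrated}(a) and Fatou's lemma. For (S3), pass to the limit in \eqref{eq:fourier} with $s=0$. Dominated convergence applies on $[\delta,t]$, and the interval $[0,\delta]$ contributes $O(\delta^\rho)$. So $u$ is a source solution. By Theorem~\ref{thm:unique} it does not depend on the subsequence. Hence $u_n(t)\to u(t)$ in $L^1$ along the full sequence, for every $t>0$.

Finally, suppose that $U$ is uniformly continuous. By \eqref{eq:selfsim} and Lemma~\ref{lem:walk}(d), the functions $u(t)$ with $t$ near $1$ are uniformly equicontinuous. Together with \eqref{eq:lip}, this gives $\|u(t)-U\|_\infty\to0$ as $t\to1$. For $s<t$ near $1$, the functions $H_n^{s,t}$ converge in $L^1$ to the uniformly continuous function $\int_s^tu(r)^{m+1}\dd r$. By Proposition~\ref{prop:integrated}(b), they converge uniformly. With $\lambda_n=\lambda_n(1-\delta,1+\delta)$, \eqref{eq:mono} gives
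\[
\lambda_n^{m+1}\,\delta^{-1}H_n^{1-\delta,1}\le U_n^{m+1}\le\lambda_n^{-(m+1)}\,\delta^{-1}H_n^{1,1+\delta}.
\]
As $n\to\infty$ and then $\delta\to0$, both bounds converge uniformly to $U^{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We show that $(a_nI)$ is admissible, and then recover $\psi$ from \eqref{eq:fourier}.

Let $\beta$ be the index of $(a_n)$, and let $\varphi$ be the characteristic function of $X$. Lemma~\ref{lem:decay} and tightness force $a_n\to\infty$. The set $\{\varphi=1\}$ is a closed subgroup of $\R^d$ containing no line, so it is discrete. After multiplying $a_n$ by a constant, we may assume that $\varphi\ne1$ on the annulus $\mathcal A=\{1\le|\xi|\le2\}$. Put
\[
\omega(r)=\sup_{|\theta|\le r}|\chi(\theta)|,\qquad T_n=\frac1{\omega(1/a_n)},\qquad s_n=\Big(\frac{T_n}n\Big)^{1/m}.
\]
For $|\zeta|=1$ we have $1-\zeta^2=2(1-\zeta)-(1-\zeta)^2$ and $|1-\zeta|^2=2\operatorname{Re}(1-\zeta)$. Taking $\zeta=e^{i\theta\cdot D}$ gives $|\chi(2\theta)|\le4|\chi(\theta)|$, so
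\begin{equation}\label{eq:doubling}
\omega(2r)\le4\omega(r).
\end{equation}
In particular $T_n\le Ca_n^2$, and $T_j\asymp T_n$ when $j\asymp n$.

\emph{Step 1: little mass lies on atoms much larger than $s_n$.}
For $s>0$, define
\[
\pi_n(s)=\sum_xp_n(x)\I{p_n(x)>s},\qquad g_{n,s}=(f_n-s^{m+1})_+ .
\]
By Proposition~\ref{prop:bc}, $-Lg_{n,s}\le-\I{p_n>s}Lf_n\le c_np_n\I{p_n>s}$. Since $Lg_{n,s}$ sums to zero,
\begin{equation}\label{eq:trunc}
\|Lg_{n,s}\|_1\le2c_n\pi_n(s).
\end{equation}
Differentiating in the value of $p_n$ verifies the identity
\[
(m+1)(p_n-s)_+=s^{-m}g_{n,s}-m\int_s^\infty r^{-m-1}g_{n,r}\dd r .
\]
So the function $h=(p_n-s)_+$ satisfies $|\chi\hat h|\le\|Lh\|_1\le4c_ns^{-m}$.

Fix $\delta>0$ and suppose that $\pi_n(2s)>\delta$. Then $\|h\|_1>\delta/2$ and $0\le h\le p_n$. By tightness there is $r=r(\delta)>0$ such that, for $|\theta|\le r/a_n$,
\[
|\hat h(\theta)-\hat h(0)|\le\E|e^{i\theta\cdot X_n}-1|\le\delta/4 .
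\]
It follows that $\omega(r/a_n)\le16c_n/(\delta s^m)$, and \eqref{eq:doubling} gives $s\le C_\delta s_n$. Thus, for every $\delta>0$ there is $K=K(\delta)$ with
\begin{equation}\label{eq:atoms}
\pi_n(Ks_n)\le\delta\qquad\text{for all }n\ge1 .
\end{equation}
Take $\delta=1/4$. By tightness, at least half of the mass of $p_n$ lies on $O(a_n^d)$ sites of mass at most $Ks_n$ each. Hence
\begin{equation}\label{eq:slower}
s_n\ge ca_n^{-d}.
\end{equation}
This gives $n\le CT_na_n^{md}\le Ca_n^{md+2}$, so $\beta>0$.

\emph{Step 2: a lower bound on $|\chi|$.}
Choose $t\in(0,1)$ and $\eta>0$ such that $|\varphi(t^\beta\xi)-\varphi(\xi)|\ge3\eta$ on $\mathcal A$. Choose $\delta>0$ with $(2\delta/m)\log(1/t)\le\eta/16$, let $K=K(\delta)$, and set
\[
h_n=\frac1{T_n}\sum_{j=\fl{nt}}^{n-1}\min\big(f_j,(Ks_j)^{m+1}\big).
\]
From now on $n$ is large. The $j$th summand is at most $(Ks_j)^mp_j$, which is at most $CT_np_n/n$ by Proposition~\ref{prop:bc}. So $0\le h_n\le Cp_n$. By \eqref{eq:rec},
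\[
p_{\fl{nt}}-p_n=-T_nLh_n-\sum_{j=\fl{nt}}^{n-1}Lg_{j,Ks_j}.
\]
By \eqref{eq:trunc} and \eqref{eq:atoms}, the last sum has $\ell^1$ norm at most $\eta/16+o(1)$. Taking Fourier transforms, we obtain
\begin{equation}\label{eq:approx}
\big|\varphi(t^\beta\xi)-\varphi(\xi)-T_n\chi(\xi/a_n)\hat h_n(\xi/a_n)\big|\le\eta/8\qquad\text{for }|\xi|\le2 .
\end{equation}
On $\mathcal A$, the product in \eqref{eq:approx} has modulus at least $2\eta$. We also know that $|\hat h_n|\le\|h_n\|_1\le C$, and that $T_n|\chi(\xi/a_n)|\le1$ when $|\xi|=1$. Therefore
\begin{equation}\label{eq:annulus}
T_n|\chi(\xi/a_n)|\ge c\quad\text{for }\xi\in\mathcal A,\qquad\text{and}\qquad\|h_n\|_1\ge2\eta .
\end{equation}
Since $h_n\le Cp_n$, tightness provides $r_0\in(0,1)$ such that $|\hat h_n(\xi/a_n)|\ge\eta$ for $|\xi|\le r_0$. Decreasing $r_0$, we may assume that $|\varphi(t^\beta\xi)-\varphi(\xi)|\le\eta/8$ there as well. Now \eqref{eq:approx} gives
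\begin{equation}\label{eq:reverse}
\omega(r_0/a_n)\le\tfrac14\,\omega(1/a_n).
\end{equation}

As $a_{n+1}/a_n\to1$, every small $\theta\ne0$ satisfies $a_n\theta\in\mathcal A$ for some large $n$. For such $\theta$, \eqref{eq:doubling}, \eqref{eq:annulus} and \eqref{eq:reverse} give $|\chi(\theta)|\ge c\,\omega(|\theta|)$ and $\omega(r_0|\theta|/2)\le\omega(|\theta|)/4$. By compactness, the first inequality extends to $[-\pi,\pi]^d$ with a smaller $c$. Iterating the second, we find $\kappa>0$ with
\begin{equation}\label{eq:power}
\omega(r')\le C(r'/r)^\kappa\,\omega(r)\qquad\text{for }0<r'\le r\le\pi\sqrt d .
\end{equation}
So $|\chi(\theta)|\ge c|a\theta|^\kappa\omega(1/a)$ whenever $\theta\in[-\pi,\pi]^d$ and $a|\theta|\ge1$. In other words, the pairs $(1/\omega(1/a),aI)$, $a>0$, are good with common constants.

\emph{Step 3: $(a_nI)$ is admissible.}
Fix $\eps\in(0,1)$ and apply \eqref{eq:sup} to the pair with $a=\eps a_n$. By \eqref{eq:power}, $1/\omega(1/a)\le C\eps^\kappa T_n$ for large $n$. Using also \eqref{eq:annulus} and $\|f_j\|_1\le M_j^m$, we get
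\[
2\eta s_n^m\le\max_{\fl{nt}\le j<n}M_j^m\le C\max\big((\eps a_n)^{-md},\,\eps^\kappa s_n^m\big),
\]
with $C$ independent of $\eps$. For $\eps$ small enough, this forces $s_n\le C'a_n^{-d}$. Together with \eqref{eq:slower}, it shows that $T_n\asymp N_n=n/a_n^{md}$, and (A3) follows. By \eqref{eq:power}, $T_n\ge ca_n^\kappa$. So the regularly varying sequence $N_n$ has positive index, which is (A1). Condition (A2) is clear.

\emph{Step 4: conclusion.}
For each $r>0$, the densities $u_n(r)$ converge weakly to the law of $r^\beta X$. By Proposition~\ref{prop:integrated}, $X$ has a bounded density $U$, and $u_n(r)\to r^{-d\beta}U(r^{-\beta}\,\cdot)$ in $L^1$. Consider \eqref{eq:fourier} on the interval $[s,2s]$. Its left side tends to $\varphi((2s)^\beta\xi)-\varphi(s^\beta\xi)$, and the integral tends to
\[
\int_s^{2s}r^{-md\beta}\,\widehat{U^{m+1}}(r^\beta\xi)\dd r .
\]
This is continuous in $\xi$, and it has no zero on any given ball once $s$ is small enough. Hence
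\begin{equation}\label{eq:psi}
\psi(\xi):=\lim_{n\to\infty}N_n\chi(\xi/a_n)
\end{equation}
exists for every $\xi$ and is continuous. By \eqref{eq:annulus}, $\psi$ has no zero on $\mathcal A$.

Choose $n(k)$ with $N_{n(k)}\sim k$, and let $B_k=a_{n(k)}$. Then $(1-\chi(\xi/B_k))^k\to e^{-\psi(\xi)}$, so $S_k/B_k$ converges in distribution to some $Y$. If $\xi\cdot Y=0$ almost surely for some $\xi\ne0$, then by continuity $\psi$ vanishes on the line through $\xi$. That line meets $\mathcal A$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hipster}]
Here $d=m=1$. In case (a), the law of large numbers gives (H) with $B_k=\mu k$ and $Y\equiv1$. Then $A_n\sim(\mu n)^{1/2}$. By Proposition~\ref{prop:explicit}, $U(x)=x/2$ on $[0,2]$, which is the density of $2W_{2,1}$.

In case (b), the central limit theorem gives (H) with $B_k=\sigma\sqrt k$ and $Y$ standard Gaussian. Then $A_n\sim(\sigma^2n)^{1/3}$ and $U(x)=\frac16\big((9/2)^{2/3}-x^2\big)_+$, which is the density of $36^{1/3}(W_{2,2}-1/2)$.

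Dilating $U$ by a factor tending to $1$ changes it by $o(1)$ in $L^1$, and in case (b) also in the supremum norm. So (a) and (b) follow from Theorem~\ref{thm:main}.

In case (c), \eqref{eq:psi} shows that $\chi(\theta_n)/\theta_n^2$ is bounded along $\theta_n=n^{-1/3}$. Fatou's lemma, applied to the real part, gives $\E D^2<\infty$. Then $\chi(\theta)=-i\theta\,\E D+O(\theta^2)$, so $\E D=0$.
\end{proof}

\section{\bf Conclusion}\label{sec:conc}

We end with some questions which the arguments above do not answer.
\begin{itemize}
\item Compactness gives no rate of convergence. Is there a Berry--Esseen bound in Theorem~\ref{thm:hipster}(b) when $\E|D|^3<\infty$, and what is its correct order?
\item Theorem~\ref{thm:converse} assumes a scalar, regularly varying normalization. Does (H) follow from convergence of $A_n^{-1}X_n$ to a non-degenerate limit, for arbitrary matrices $A_n$?
\item The profile in Proposition~\ref{prop:explicit}(a) has a jump. Is $U$ uniformly continuous whenever $Y$ is not carried by an affine hyperplane? If so, the convergence in Theorem~\ref{thm:main} is uniform in all such cases.
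\item Proposition~\ref{prop:bc} uses the exact homogeneity of \eqref{eq:rec}. An approximate version for the recursions of \cite{CDS,Morfe} might lead to a local limit theorem for the resistance of the random hierarchical lattice.
\end{itemize}

\appendix
\section{\bf Remaining proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Write $\psi_k(\xi)=k\chi(B_k^{-T}\xi)$.

(a) We use the following classical fact \cite[Section~XVII.1]{Feller}. If $\varphi_k$ are characteristic functions on $\R$ and $\varphi_k^k$ converges to a continuous function, then $k(1-\varphi_k)$ converges to a finite limit $\psi$, and $\varphi_k^k\to e^{-\psi}$. Apply this on each line through the origin. It shows that the compound Poisson characteristic functions $e^{-\psi_k}$ converge to the characteristic function of $Y$, which has no zeros. So $Y$ is infinitely divisible. Convergence of characteristic functions is locally uniform, and hence so is the convergence of their continuous logarithms $-\psi_k$.

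The zero set of $\psi$ consists of those $\xi$ for which $e^{i\xi\cdot Y_t}=1$ almost surely for every $t$. It is a closed subgroup of $\R^d$, and by (H) it contains no line. So it is discrete. Fix $r>0$ such that $\psi(\xi)\ne0$ for $0<|\xi|\le r$.

(b) If $\|B_k^{-1}\|\not\to0$, there are unit vectors $\theta_k$ with $B_k^T\theta_k$ bounded along a subsequence. Then $k\chi(\theta_k)=\psi_k(B_k^T\theta_k)$ is bounded along it. This is impossible, since $\chi$ has no zero on the unit sphere.

If the second assertion fails, there are $j,k\to\infty$ with $1/2\le j/k\le2$, and vectors $\theta$ with $|B_j^T\theta|=r$ and $|B_k^T\theta|\to0$. Then $\psi_j(B_j^T\theta)=(j/k)\psi_k(B_k^T\theta)\to0$, contradicting the choice of $r$. Let $C_0\ge2$ be a bound for the norms in (b).

(c) Choose $j_0$ such that $|\psi_j(\xi)|\ge c$ whenever $j\ge j_0$ and $r/C_0\le|\xi|\le r$. We may assume that $k\ge j_0$ and $|B_k^T\theta|\ge r$, since otherwise $|B_k^T\theta|$ is bounded. Let $j\in[j_0,k]$ be minimal with $|B_j^T\theta|\ge r/C_0$. If $j>j_0$, then $|B_j^T\theta|\le r$ by (b). If $j=j_0$, then $\theta$ lies in a fixed compact subset of $[-\pi,\pi]^d\setminus\{0\}$. In both cases $|B_j^T\theta|\le C$ and $j|\chi(\theta)|\ge c$. With $1/\kappa=\log_2C_0$, iterating (b) gives
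\[
|B_k^T\theta|\le C(k/j)^{1/\kappa}\le C(k|\chi(\theta)|)^{1/\kappa}.
\]
This proves the first bound. For the second, take $\theta=B_k^{-T}\xi$ and let $k\to\infty$.

(d) Fix $\tau>0$ and let $j=\fl{\tau k}$. By (b), the matrices $B_j^TB_k^{-T}$ and their inverses are bounded for large $k$, uniformly over $\tau\in[1/2,2]$ when $\tau$ lies in that range. We have $\psi_j(B_j^TB_k^{-T}\xi)=(j/k)\psi_k(\xi)$, so every limit point $G_\tau$ satisfies $\psi(G_\tau\xi)=\tau\psi(\xi)$.

Let $\Lambda(s)$ be the Lebesgue measure of $\{|\psi|\le s\}$. For $s>0$ it is positive, and it is finite by (c). Then $|\det G_\tau|=\Lambda(1)/\Lambda(1/\tau)$ for every limit point, and so
\[
\frac{|\det B_{\fl{\tau k}}|}{|\det B_k|}\to\frac{\Lambda(1)}{\Lambda(1/\tau)} .
\]
Thus $|\det B_k|$ is regularly varying and the limit has the form $\tau^\gamma$ \cite[Section~1.9]{BGT}. Since $\Lambda(s)\to0$ as $s\to0$, we have $\gamma>0$. If the $B_k$ are positive scalars then so is $G_\tau$, and its determinant identifies it.
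\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
In both cases $u(t,x)=t^{-d\beta}U(t^{-\beta}x)$ for a bounded, compactly supported probability density $U$, where $\beta=1/(m+1)$ in case (a). Property (S1) is visible from the formulas, and (S2) holds because $md\beta<1$. Since $\hat u(t,\xi)=\hat U(t^\beta\xi)$, we have $\hat u(t,\xi)\to1$ as $t\to0$, and
\[
\partial_t\hat u(t,\xi)=i\xi\cdot\int\frac{\beta x}t\,u(t,x)\,e^{i\xi\cdot x}\dd x .
\]
In case (a), $\beta xu/t=u^{m+1}$ and $\psi(\xi)=-i\xi$. In case (b), $u^{m+1}$ is continuously differentiable, $\beta xu/t=-\frac12\nabla u^{m+1}$ and $\psi(\xi)=|\xi|^2/2$. In both cases $\partial_t\hat u=-\psi\,\widehat{u^{m+1}}$, which gives (S3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Let $f(a)=a^{m+1}$ and $q(a)=a-f(a)$, so that
\[
p_{n+1}(x)=q(p_n(x))+\E f(p_n(x-D)).
\]
Put $\nu=\max_y\p{D=y}<1$. The expectation above is at most $\nu\sum_yf(p_n(y))\le\nu(1-q(p_n(x)))$. Hence, for all $n\ge1$,
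\[
M_n\le M_*:=\nu+(1-\nu)\max_{[0,1]}q<1 .
\]

Let $s_0\in(0,M_*)$ be so small that $q'\ge1/2$ on $[0,s_0]$ and $q\ge q(s_0)$ on $[s_0,M_*]$. For $0<s\le s_0$ and $a,b\in[0,M_*]$, set
\[
\Delta_s(a,b)=\big(q(a)+f(b)\big)\wedge s-q(a\wedge s)-f(b\wedge s).
\]
We have $q(a\wedge s)=q(a)\wedge q(s)$, $f(b\wedge s)=f(b)\wedge f(s)$ and $q(s)+f(s)=s$. So $\Delta_s\ge0$. If $a<s<b$, then
\begin{equation}\label{eq:gain}
\Delta_s(a,b)=\big(f(b)-f(s)\big)\wedge\big(q(s)-q(a)\big)\ge(b-s)^{m+1}\wedge\frac{s-a}2 .
\end{equation}
Let $\Phi_n=\int_0^{s_0}\sum_x(p_n(x)\wedge s)\dd s$, so that $\Phi_n\le s_0$. By Jensen's inequality for the concave map $a\mapsto a\wedge s$, for $n\ge1$,
\begin{equation}\label{eq:lyap}
\Phi_{n+1}-\Phi_n\ge\int_0^{s_0}\sum_x\E\,\Delta_s\big(p_n(x),p_n(x-D)\big)\dd s\ge0 .
\end{equation}

Fix $y\ne0$ with $\p{D=y}>0$, and let $J=\lceil2/s_0\rceil$ and $\eta=s_0/(6J)$. Suppose that $n\ge1$ and $p_n(x_0)\ge s_0$. One of the sites $x_0+jy$, $1\le j\le J$, has mass at most $s_0/2$. So there is a site $x$ on this progression with
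\[
p_n(x)+3\eta\le p_n(x-y)\wedge s_0 .
\]
Apply \eqref{eq:gain} for $s\in[p_n(x)+\eta,p_n(x)+2\eta]$. Then \eqref{eq:lyap} gives
\[
\Phi_{n+1}-\Phi_n\ge\p{D=y}\,\eta\,\big(\eta^{m+1}\wedge(\eta/2)\big).
\]
The sequence $(\Phi_n)_{n\ge1}$ is bounded and non-decreasing, so $M_n\ge s_0$ for only finitely many $n$. Since $s_0$ may be taken arbitrarily small, $M_n\to0$.
\end{proof}

\renewcommand\refname{{\bf References}}
\end{document}
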